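\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions}
\numberwithin{equation}{section}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\bv}{\mathbf v}
\newcommand{\bu}{\mathbf u}
\newcommand{\bn}{\mathbf n}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bH}{\mathbf H}
\newcommand{\bT}{\mathbf T}
\newcommand{\bX}{\mathbf X}
\newcommand{\bPhi}{\boldsymbol\Phi}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Gv}{\Gamma_{\bv}}
\newcommand{\Gp}{\Gamma_{\varphi}}

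\title{A short existence proof for a Cahn-Hilliard-Brinkman model\\ for tumour growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ebenbeck and Garcke on global weak solutions of a Cahn-Hilliard-Brinkman system with a quasi-static nutrient, solution dependent source terms and a potential of growth order up to six. The main step is an elementary inequality that bounds the product of the $H^1$-norms of the phase field and the chemical potential in terms of energy and dissipation. It controls the transport and source terms at once, for all growth orders and without boundary estimates for the phase field. The Brinkman equation is solved by the Lax-Milgram theorem, and no regularity theory for Stokes systems is used. The same estimates give the limits of large boundary permeability and of vanishing viscosities.
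\end{abstract}

\noindent\textbf{AMS-Classification:} 35K35, 35Q92, 92C50, 35D30, 76D07

\section{Introduction}
Diffuse interface models describe a tumour and its host tissue by an order parameter, so that fingering and changes of topology need no special treatment. Since proliferating cells create volume and dying cells release it, the velocity of the mixture is not solenoidal, see \cite{GLSS}. The free energy then need not decrease, and the main analytical task is to show that it stays finite.

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded domain, $T>0$, $Q\coloneqq\Omega\times(0,T)$ and $\Sigma\coloneqq\partial\Omega\times(0,T)$. Ebenbeck and Garcke \cite{EG} studied the system
\begin{subequations}\label{sys}
\begin{alignat}{2}
\dv\bv&=\Gv(\varphi,\sigma)&&\quad\text{in }Q,\\
-\dv\bT(\bv,p)+\nu\bv&=(\mu+\chi\sigma)\nabla\varphi&&\quad\text{in }Q,\\
\partial_t\varphi+\dv(\varphi\bv)&=\dv(m(\varphi)\nabla\mu)+\Gp(\varphi,\sigma)&&\quad\text{in }Q,\\
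\mu&=\epsilon^{-1}\psi'(\varphi)-\epsilon\Delta\varphi-\chi\sigma&&\quad\text{in }Q,\\
0&=\Delta\sigma-h(\varphi)\sigma&&\quad\text{in }Q,
\end{alignat}
\end{subequations}
where $\bT(\bv,p)\coloneqq2\eta(\varphi)\bD\bv+\lambda(\varphi)(\dv\bv)\mathbf I-p\mathbf I$ and $\bD\bv\coloneqq\frac12(\nabla\bv+\nabla\bv^T)$. The unknowns are the phase field $\varphi$, the chemical potential $\mu$, the nutrient $\sigma$, the velocity $\bv$ and the pressure $p$. With $\bn$ the outer unit normal, the boundary and initial conditions read
\begin{equation}\label{bc}
\partial_\bn\varphi=\partial_\bn\mu=0,\quad \partial_\bn\sigma=K(\sigma_\infty-\sigma),\quad \bT(\bv,p)\bn=\mathbf 0\quad\text{on }\Sigma,\qquad\varphi(0)=\varphi_0\quad\text{in }\Omega.
\end{equation}
Their basic result, \cite[Thm.~2.4]{EG}, gives global weak solutions for potentials $\psi$ growing like $|s|^\rho$, $2\le\rho\le6$. Our purpose is to prove this theorem in a simpler way. Continuous dependence and strong solutions, which are also studied in \cite{EG}, are not treated here.

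Let us first place the theorem among related results.
\begin{enumerate}[$\bullet$]
\item A model with a time dependent nutrient equation and a bounded volume source was analysed in \cite{EG0}. There the potential has quadratic growth, unless $\Gp$ contains a strictly dissipative term in $\mu$. A multiphase version and its Darcy limit are studied in \cite{KS}.
\item Singular potentials are treated in \cite{EL} under sign conditions on the sources, starting from the quadratic case of the theorem. In \cite{CGSS} they are treated with a Dirichlet condition for $\mu$, which makes it unnecessary to control the mean value of $\mu$.
\item In \cite{BF}, Brinkman's law is replaced by Forchheimer's law, again for potentials of quadratic growth.
\end{enumerate}

We now explain the difficulty and how we resolve it. Put $w\coloneqq\mu+\chi\sigma$, let $E$ be the Ginzburg-Landau energy plus one, and let $\norm\cdot$ be the $L^2$-norm. To remove the pressure from the energy identity, one tests the Brinkman equation with $\bv-\bu$, where $\dv\bu=\Gv$. This leaves the term $\int_\Omega w\nabla\varphi\cdot\bu\dd x$. The dissipation controls $\nabla w$ but not the mean value $w_\Omega$, and the obvious bound
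\[
|w_\Omega|\,\norm{\nabla\varphi}\le CE^{1-\frac1\rho}E^{\frac12}
\]
is superlinear in $E$ if $\rho>2$. In \cite{EG} this case is treated separately. The boundary values of $\bu$ are prescribed, the critical term is integrated by parts, and the resulting boundary integral is estimated by the trace theorem for $|\varphi|^{\rho/2}$ and a weighted gradient estimate.

Our observation is that the two factors cannot both be large unless the dissipation is large as well, because $\psi$ is very convex where its argument is large. Precisely, Lemma \ref{key} shows that
\[
\norm w_{H^1}\bigl(1+\norm\varphi_{H^1}\bigr)\le C\bigl(E^{\frac12}\norm{\nabla w}+E\bigr).
\]
After this, H\"older's inequality handles the transport term and both source terms in one line. There are no cases, no boundary integrals of $\varphi$, and no boundary conditions on $\bu$. The remaining bounds are pointwise in time and involve only powers of $\norm w_{H^1}$ and of the norm of $\sigma_\infty$. We also carry out the approximation in full. For this step \cite{EG} refers to \cite{EG0}, which uses the $W^{2,q}$-theory of \cite{AT} for Stokes operators with variable viscosity. We need only the Lax-Milgram theorem.

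Several ingredients are borrowed. The test function $\bv-\bu$, the idea of a Galerkin scheme in which the stationary equations are solved exactly, and the test functions $-\Delta\varphi$ and $w$ in the higher order estimates are taken from \cite{EG0,EG}. The construction of the pressure is the usual one for mixed problems, see \cite[Chap.~I.4]{GR}. Lemma \ref{key} is proved by testing with $\varphi-\varphi_\Omega$. This is the classical way to bound the mean of the chemical potential when $\varphi_\Omega$ is already under control, see \cite{KNP,MZ,GLRS}. Here no bound on $\varphi_\Omega$ is available, and the gain comes from the growth of $\psi''$. We have not found the resulting inequality in the literature.

\subsection{Notation and preliminaries}
From now on $\partial\Omega$ is of class $C^3$. We write $L^q$ and $H^k$ for the spaces over $\Omega$, use bold letters for their vector valued versions, and set $L^q(X)\coloneqq L^q(0,T;X)$. The norm of $L^q$ is $\norm\cdot_q$, with $\norm\cdot\coloneqq\norm\cdot_2$. Moreover, $(f,g)$ is the integral of the product of $f$ and $g$ over $\Omega$, $f_\Omega$ is the mean value of $f$, and $\langle\cdot,\cdot\rangle$ is the pairing of $(H^1)^*$ and $H^1$. We use the following standard facts.
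\begin{enumerate}
\item[(P1)] The embeddings $H^1\hookrightarrow L^6$, $H^1\hookrightarrow L^2(\partial\Omega)$ and $H^2\hookrightarrow C^0(\bar\Omega)$ hold, as do the inequalities of Poincar\'e, Korn \cite[Thm.~6.3-3]{Ciarlet}, Gagliardo-Nirenberg and Agmon:
\begin{gather*}
\norm{f-f_\Omega}\le C\norm{\nabla f},\qquad \norm f_{H^1}\le C\bigl(\norm{\nabla f}+\norm f_{L^2(\partial\Omega)}\bigr),\qquad \norm\bv_{\bH^1}\le C\bigl(\norm{\bD\bv}+\norm\bv\bigr),\\
\norm f_3^2\le C\norm f\,\norm f_{H^1},\qquad\norm f_\infty^2\le C\norm f_{H^1}\norm f_{H^2}.
\end{gather*}
\item[(P2)] If $f\in H^2$ and $\partial_\bn f=0$, then $\norm f_{H^{k+2}}\le C(\norm{\Delta f}_{H^k}+\norm f)$ for $k=0,1$. The inverse Dirichlet Laplacian $\Delta_D^{-1}\colon L^2\to H^2$ is bounded, see \cite[Chap.~2]{Grisvard} for both statements. Hence
\[
\bB\coloneqq\nabla\Delta_D^{-1}\colon L^2\to\bH^1\quad\text{is bounded and linear, and}\quad\dv\bB f=f.
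\]
\item[(P3)] Let $V_n\subset H^3$ be the span of the first $n$ eigenfunctions of the Neumann Laplacian. It contains the constants and is invariant under $\Delta$. The $L^2$-orthogonal projection $P_n$ onto $V_n$ is also $H^1$-orthogonal, and $P_nf\to f$ in $H^1$ for $f\in H^1$.
\item[(P4)] (\cite[Sec.~8, Cor.~4]{Simon}) Let $X\hookrightarrow Y\hookrightarrow Z$ be Banach spaces, the first embedding being compact, and let $r>1$. A sequence bounded in $L^q(X)\cap W^{1,r}(Z)$ is relatively compact in $L^q(Y)$ if $1\le q<\infty$, and in $C^0([0,T];Y)$ if $q=\infty$.
\item[(P5)] (Carath\'eodory, \cite[Sec.~I.5]{Hale}) Let $F(t,y)$ be measurable in $t\in[0,T]$ and continuous in $y\in\R^n$, with $\sup_{|y|\le R}|F(\cdot,y)|$ integrable for each $R$. Then every initial value problem for $y'=F(t,y)$ has a local absolutely continuous solution, which can be continued as long as it stays bounded.
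\end{enumerate}

\section{Main results}
We work under the hypotheses of \cite{EG}, except that $\eta$, $\lambda$, $b_\bv$ and $f_\bv$ need not be differentiable.
\begin{assumptions}\label{ass}\
\begin{enumerate}
\item[(A1)] $\epsilon,\nu,K,T>0$ and $\chi\ge0$ are constants, $\sigma_\infty\in L^2(L^2(\partial\Omega))$ and $\varphi_0\in H^1$.
\item[(A2)] $m\in C^0(\R)$ and $0<m_0\le m\le m_1$.
\item[(A3)] $\eta,\lambda\in C^0(\R)$, $0<\eta_0\le\eta\le\eta_1$ and $0\le\lambda\le\lambda_0$.
\item[(A4)] $\Gv=b_\bv(\varphi)\sigma+f_\bv(\varphi)$ and $\Gp=b_\varphi(\varphi)\sigma+f_\varphi(\varphi)$. The functions $b_\bv,f_\bv,b_\varphi,f_\varphi,h$ are bounded and continuous, and $h\ge0$.
\item[(A5)] $\psi=\psi_1+\psi_2\ge0$ with $\psi_1,\psi_2\in C^2(\R)$. There are $\rho\in[2,6]$ and $R_1,R_2,R_3>0$, with $2R_1>R_3$ if $\rho=2$, such that
\[
R_1(1+|s|^{\rho-2})\le\psi_1''(s)\le R_2(1+|s|^{\rho-2}),\qquad|\psi_2''(s)|\le R_3\qquad\forall s\in\R.
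\]
\end{enumerate}
\end{assumptions}

\begin{remark}
Integrating (A5), we find $c,C>0$ with
\begin{equation}\label{growth}
c|s|^\rho-C\le\psi(s)\le C(1+|s|^\rho),\qquad|\psi'(s)|\le C(1+|s|^{\rho-1}).
\end{equation}
Moreover, for all $s,r\in\R$,
\begin{equation}\label{mono}
\bigl(\psi'(s+r)-\psi'(s)\bigr)r=r^2\int_0^1\psi''(s+\theta r)\dd\theta\ge c\bigl(|s|^{\rho-2}r^2+|r|^\rho\bigr)-R_3r^2.
\end{equation}
Indeed, $\int_0^1|s+\theta r|^{\rho-2}\dd\theta$ is homogeneous of degree $\rho-2$ in $(s,r)$, and it is continuous and positive on the unit circle.
\end{remark}

For the weak formulation we introduce the symmetric, non-negative bilinear form
\[
a_\varphi(\bv,\bPhi)\coloneqq(2\eta(\varphi)\bD\bv,\bD\bPhi)+(\lambda(\varphi)\dv\bv,\dv\bPhi)+\nu(\bv,\bPhi).
\]

\begin{definition}\label{def}
A weak solution of \eqref{sys}, \eqref{bc} is a quintuple
\[
\varphi\in H^1((H^1)^*)\cap L^\infty(H^1)\cap L^2(H^3),\quad\mu,\sigma\in L^2(H^1),\quad\bv\in L^2(\bH^1),\quad p\in L^2(L^2)
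\]
with $\varphi(0)=\varphi_0$ and $\dv\bv=\Gv$ a.\,e.\ in $Q$, such that, with $w\coloneqq\mu+\chi\sigma$,
\begin{subequations}\label{weak}
\begin{align}
a_\varphi(\bv,\bPhi)-(p,\dv\bPhi)&=(w\nabla\varphi,\bPhi),\label{wa}\\
\langle\partial_t\varphi,\zeta\rangle+(m(\varphi)\nabla\mu,\nabla\zeta)&=(\Gp-\varphi\Gv-\nabla\varphi\cdot\bv,\zeta),\label{wb}\\
(w,\zeta)&=\epsilon^{-1}(\psi'(\varphi),\zeta)+\epsilon(\nabla\varphi,\nabla\zeta),\label{wc}\\
(\nabla\sigma,\nabla\zeta)+(h(\varphi)\sigma,\zeta)&=K\int_{\partial\Omega}(\sigma_\infty-\sigma)\zeta\dd\mathcal H^{d-1}\label{wd}
\end{align}
\end{subequations}
for a.\,e.\ $t\in(0,T)$ and all $\bPhi\in\bH^1$, $\zeta\in H^1$.
\end{definition}

\begin{theorem}[{\cite[Thm.~2.4]{EG}}]\label{main}
Let $\Omega\subset\R^d$, $d=2,3$, be a bounded domain of class $C^3$ and let Assumptions \ref{ass} hold. Then \eqref{sys}, \eqref{bc} has a weak solution with
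\begin{align}
&\norm\varphi_{H^1((H^1)^*)\cap L^\infty(H^1)\cap L^4(H^2)\cap L^2(H^3)}+\norm\sigma_{L^2(H^1)}+\norm\mu_{L^2(H^1)}\nonumber\\
&\qquad+\norm{\dv(\varphi\bv)}_{L^2(L^{3/2})}+\norm\bv_{L^2(\bH^1)}+\norm p_{L^2(L^2)}\le C.\label{est1}
\end{align}
If $\sigma_\infty\in L^4(L^2(\partial\Omega))$, then also
\begin{equation}\label{est2}
\norm\sigma_{L^4(H^1)}+\norm\mu_{L^4(L^2)}+\norm\bv_{L^{8/3}(\bH^1)}+\norm{\dv(\varphi\bv)}_{L^2(L^2)}\le C.
\end{equation}
The constants depend only on $\Omega$, $T$, the system parameters and the norms of $\varphi_0$ and $\sigma_\infty$.
\end{theorem}

The proof occupies Section \ref{sec:ex}. In Section \ref{sec:lim} we use the same estimates to recover the two singular limits of \cite{EG}. In both statements the hypotheses of Theorem \ref{main} are in force.

\begin{theorem}[The limit $K\to\infty$]\label{thmK}
Let $\sigma_\infty\in L^2(H^{1/2}(\partial\Omega))$, and let $(\varphi_n,\mu_n,\sigma_n,\bv_n,p_n)$ be any weak solutions with $K=K_n\to\infty$. Then \eqref{est1} holds uniformly in $n$, and $\sigma_n\to\sigma_\infty$ strongly in $L^2(\Sigma)$. A subsequence converges weakly-$*$ in the spaces of \eqref{est1}. Its limit satisfies Definition \ref{def}, except that \eqref{wd} holds only for $\zeta\in H_0^1$ and is supplemented by $\sigma=\sigma_\infty$ on $\Sigma$.
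\end{theorem}

\begin{theorem}[Vanishing viscosities]\label{thmD}
Let each pair $\eta_n,\lambda_n$ satisfy \textnormal{(A3)}, let $\eta_n,\lambda_n\to0$ uniformly, and let $(\varphi_n,\mu_n,\sigma_n,\bv_n,p_n)$ be any corresponding weak solutions. Then $\eta_n(\varphi_n)\bD\bv_n$ and $\lambda_n(\varphi_n)\dv\bv_n$ tend to zero in $L^2(Q)$, and along a subsequence
\begin{alignat*}{2}
\varphi_n&\to\varphi&&\quad\text{weakly-$*$ in }W^{1,8/5}((H^1)^*)\cap L^\infty(H^1)\cap L^4(H^2)\cap L^2(H^3),\\
\varphi_n&\to\varphi&&\quad\text{strongly in }C^0([0,T];L^r)\cap L^2(W^{2,r})\text{ for }1\le r<6,\\
(\mu_n,\sigma_n)&\to(\mu,\sigma)&&\quad\text{weakly in }L^2(H^1),\\
(\bv_n,\dv\bv_n,p_n)&\to(\bv,\dv\bv,p)&&\quad\text{weakly in }L^2(Q).
\end{alignat*}
The limit satisfies \eqref{wb}--\eqref{wd}, $\varphi(0)=\varphi_0$, $p\in L^{8/5}(H^1_0)$, and
\[
\dv\bv=\Gv,\qquad\nu\bv+\nabla p=(\mu+\chi\sigma)\nabla\varphi\qquad\text{a.\,e.\ in }Q.
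\]
\end{theorem}

\begin{remark}
The statement of \cite[Thm.~2.7]{EG} lists $p\in L^2(H_0^1)$, whereas its proof yields $p\in L^2(L^2)\cap L^{8/5}(H_0^1)$. We claim only the latter, which is also the class used in \cite{EL}.
\end{remark}

\section{Existence of weak solutions}\label{sec:ex}
Throughout, $c$ and $C$ are positive constants independent of $t$ and of the Galerkin index $n$. We set
\[
E=E(\varphi)\coloneqq1+\int_\Omega\epsilon^{-1}\psi(\varphi)+\frac\epsilon2|\nabla\varphi|^2\dd x,\qquad g(t)\coloneqq1+\norm{\sigma_\infty(t)}_{L^2(\partial\Omega)}.
\]
Note that $E,g\ge1$ and $g\in L^2(0,T)$.

\subsection{Galerkin approximation}
We seek $\varphi(t),w(t)\in V_n$ and $(\sigma,\bv,p)(t)\in H^1\times\bH^1\times L^2$ with $\varphi(0)=P_n\varphi_0$ and $\dv\bv=\Gv$. Putting $\mu\coloneqq w-\chi\sigma$, we require \eqref{wb} and \eqref{wc} for $\zeta\in V_n$, and \eqref{wa} and \eqref{wd} for all test functions.

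Given $\varphi\in V_n$ and a value $\sigma_\infty\in L^2(\partial\Omega)$, the other unknowns are found one after another. Equation \eqref{wc} says that
\begin{equation}\label{wn}
w=\epsilon^{-1}P_n\psi'(\varphi)-\epsilon\Delta\varphi.
\end{equation}
Since $h\ge0$, Poincar\'e's inequality and the Lax-Milgram theorem give a unique solution $\sigma$ of \eqref{wd}. Next, let
\[
\bu\coloneqq\bB\Gv,\qquad\bX\coloneqq\{\bPhi\in\bH^1\colon\dv\bPhi=0\}.
\]
By Korn's inequality and the Lax-Milgram theorem, there is a unique $\bv\in\bu+\bX$ satisfying \eqref{wa} for all $\bPhi\in\bX$, where the pressure term vanishes. Finally, we define $p\in L^2$ by
\[
(p,f)=a_\varphi(\bv,\bB f)-(w\nabla\varphi,\bB f)\qquad\forall f\in L^2.
\]
Then \eqref{wa} holds on $\bX$ and on the range of $\bB$. Hence it holds on $\bH^1$, because $\bPhi-\bB\dv\bPhi\in\bX$.

Convergence in $V_n$ implies uniform convergence. Thus the operators in the two Lax-Milgram problems, and therefore their inverses, depend continuously on $\varphi$ in the operator norm. It follows that $(w,\sigma,\bv,p)$ depends continuously on $(\varphi,\sigma_\infty)$. It is affine in $\sigma_\infty$, with coefficients that are locally bounded in $\varphi$. So \eqref{wb} is an ordinary differential equation $\partial_t\varphi=F(t,\varphi)$ in $V_n$, with $\norm{F(t,\varphi)}\le C_{n,R}\,g(t)$ for $\norm\varphi\le R$. By (P5) it has a local solution, and the bound \eqref{energy} below shows that this solution extends to $[0,T]$.

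\subsection{A-priori-estimates}\label{sec:apriori}
\subsubsection{Estimating the nutrient concentration}
Taking $\zeta=\sigma$ in \eqref{wd} gives $\norm{\nabla\sigma}^2+\frac K2\norm\sigma_{L^2(\partial\Omega)}^2\le\frac K2\norm{\sigma_\infty}_{L^2(\partial\Omega)}^2$. By (P1), (P2) and (A4), we get
\begin{equation}\label{nutrient}
\norm\sigma_{H^1}+\norm{\Gv}_6+\norm{\Gp}_6+\norm\bu_{\bH^1}\le Cg.
\end{equation}

\subsubsection{Estimating the chemical potential}
The following inequality is the core of the proof.
\begin{lemma}\label{key}
If $\varphi,w\in H^1$ satisfy \eqref{wc} for $\zeta=1$ and $\zeta=\varphi$, then
\begin{equation}\label{keyineq}
\norm w_{H^1}\bigl(1+\norm\varphi_{H^1}\bigr)\le C\bigl(E^{\frac12}\norm{\nabla w}+E\bigr),
\end{equation}
where $C$ depends only on $\Omega$, $\epsilon$ and $\psi$.
\end{lemma}
\begin{proof}
Let $M\coloneqq\norm\varphi_\rho$ and $z\coloneqq\varphi-\varphi_\Omega$. We take $\zeta=z$ in \eqref{wc}. Since $z$ has mean zero,
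\[
\epsilon\norm{\nabla\varphi}^2+\epsilon^{-1}\bigl(\psi'(\varphi_\Omega+z)-\psi'(\varphi_\Omega),z\bigr)=(w-w_\Omega,z)\le C\norm{\nabla w}\,\norm z.
\]
From $M\le C|\varphi_\Omega|+\norm z_\rho$ and $\norm z\le C\norm z_\rho$ we have
\[
M^{\rho-2}\norm z^2\le C\bigl(|\varphi_\Omega|^{\rho-2}\norm z^2+\norm z_\rho^\rho\bigr).
\]
Hence \eqref{mono} and $\norm z\le CM$ give
\[
\norm{\nabla\varphi}^2+M^{\rho-2}\norm z^2\le C\bigl(\norm{\nabla w}+M\bigr)\norm z.
\]
We multiply by $M^{\rho-2}$ and use Young's inequality to absorb $(M^{\rho-2}\norm z)^2$. This leaves $M^{\rho-2}\norm{\nabla\varphi}^2\le C(\norm{\nabla w}+M)^2$. By \eqref{growth}, both $M^\rho$ and $M^2$ are at most $CE$. Therefore
\begin{equation}\label{gain}
M^{\rho-1}\norm{\nabla\varphi}\le CM^{\frac\rho2}\bigl(\norm{\nabla w}+M\bigr)\le C\bigl(E^{\frac12}\norm{\nabla w}+E\bigr).
\end{equation}
The choice $\zeta=1$ and \eqref{growth} give $|w_\Omega|\le C(1+M^{\rho-1})$. Thus
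\[
\norm w_{H^1}\le C\bigl(1+\norm{\nabla w}+M^{\rho-1}\bigr),\qquad 1+\norm\varphi_{H^1}\le C\bigl(1+M+\norm{\nabla\varphi}\bigr)\le CE^{\frac12}.
\]
Multiplying these bounds, we see that the left hand side of \eqref{keyineq} is at most
\[
CE^{\frac12}\bigl(1+\norm{\nabla w}\bigr)+C\bigl(M^{\rho-1}+M^\rho\bigr)+CM^{\rho-1}\norm{\nabla\varphi}.
\]
The second term is bounded by $CE$, and the third by \eqref{gain}.
\end{proof}

\subsubsection{The energy estimate}
The choice $\bPhi=\bv-\bu\in\bX$ in \eqref{wa} gives
\begin{equation}\label{brink}
a_\varphi(\bv,\bv)=a_\varphi(\bv,\bu)+(w\nabla\varphi,\bv-\bu).
\end{equation}
The choice $\zeta=\partial_t\varphi$ in \eqref{wc} gives $\frac{\mathrm d}{\mathrm dt}E=\langle\partial_t\varphi,w\rangle$. Taking $\zeta=w$ in \eqref{wb} and adding \eqref{brink}, we obtain
\[
\frac{\mathrm d}{\mathrm dt}E+(m(\varphi)\nabla w,\nabla w)+a_\varphi(\bv,\bv)=a_\varphi(\bv,\bu)+\chi(m(\varphi)\nabla\sigma,\nabla w)+(\Gp-\varphi\Gv-\nabla\varphi\cdot\bu,w).
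\]
By \eqref{nutrient}, we have $a_\varphi(\bv,\bu)\le\frac12a_\varphi(\bv,\bv)+Cg^2$ and $\norm{\Gp-\varphi\Gv-\nabla\varphi\cdot\bu}_{3/2}\le Cg(1+\norm\varphi_{H^1})$. Hence, by Lemma \ref{key}, the last two terms on the right hand side are bounded by
\[
Cg\norm w_{H^1}\bigl(1+\norm\varphi_{H^1}\bigr)\le Cg\bigl(E^{\frac12}\norm{\nabla w}+E\bigr)\le\frac{m_0}2\norm{\nabla w}^2+Cg^2E.
\]
We arrive at
\[
\frac{\mathrm d}{\mathrm dt}E+\frac{m_0}2\norm{\nabla w}^2+\frac12a_\varphi(\bv,\bv)\le Cg^2E.
\]
Since $E(P_n\varphi_0)\le C(1+\norm{\varphi_0}_{H^1}^6)$, Gronwall's lemma bounds $E$ uniformly and the dissipation in $L^1(0,T)$. Lemma \ref{key} then shows that $W\coloneqq1+\norm w_{H^1}\le C(1+\norm{\nabla w})$. Altogether,
\begin{equation}\label{energy}
\sup_t\norm{\varphi(t)}_{H^1}^2+\int_0^TW^2+a_\varphi(\bv,\bv)\dd t\le C.
\end{equation}
We now bound the remaining quantities at a fixed time in terms of $g$ and $W$, using $\norm\varphi_{H^1}\le C$ freely.

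\subsubsection{Higher order estimates for $\varphi$}
Taking $\zeta=-\Delta\varphi$ in \eqref{wc} and using $\psi''\ge-R_3$, we get
\[
\epsilon\norm{\Delta\varphi}^2=(\nabla w,\nabla\varphi)-\epsilon^{-1}(\psi''(\varphi)\nabla\varphi,\nabla\varphi)\le CW,
\]
so that $\norm\varphi_{H^2}^2\le CW$ by (P2). Since $\rho\le6$, Agmon's inequality gives
\begin{equation}\label{psiH1}
\norm{\psi'(\varphi)}_{H^1}\le C\bigl(1+\norm\varphi_\infty^4\bigr)\bigl(1+\norm\varphi_{H^1}\bigr)\le C\bigl(1+\norm\varphi_{H^2}^2\bigr).
\end{equation}
Then \eqref{wn} and (P3) show that $\norm{\Delta\varphi}_{H^1}\le CW$. By (P2) and (P1), we conclude that
\begin{equation}\label{higher}
\norm\varphi_{H^2}\le CW^{\frac12},\qquad\norm\varphi_{H^3}\le CW,\qquad\norm{\nabla\varphi}_3\le CW^{\frac14}.
\end{equation}

\subsubsection{Estimating the velocity and the pressure}
We take $\zeta=w$ in \eqref{wc} and use $\norm{\psi'(\varphi)}_{6/5}\le C(1+\norm\varphi_6^5)\le C$. With (P1), this yields
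\begin{equation}\label{force}
\norm w^2\le CW,\qquad\norm{w\nabla\varphi}_{6/5}\le\norm w_3\norm{\nabla\varphi}\le CW^{\frac34}.
\end{equation}
Now \eqref{brink} gives $a_\varphi(\bv,\bv)\le Cg^2+CW^{3/4}(\norm\bv_{\bH^1}+g)$. By Korn's inequality,
\begin{equation}\label{vel}
\norm\bv_{\bH^1}\le C\bigl(g+W^{\frac34}\bigr).
\end{equation}
The choice $\bPhi=\bB p$ in \eqref{wa} gives $\norm p^2=a_\varphi(\bv,\bB p)-(w\nabla\varphi,\bB p)$, and therefore
\begin{equation}\label{pres}
\norm p\le C\bigl(a_\varphi(\bv,\bv)^{\frac12}+W^{\frac34}\bigr).
\end{equation}

\subsubsection{The convection term and the time derivative}
Since $\dv(\varphi\bv)=\nabla\varphi\cdot\bv+\varphi\Gv$, we have
\begin{equation}\label{conv}
\norm{\dv(\varphi\bv)}_{3/2}\le\norm{\nabla\varphi}\,\norm\bv_6+\norm\varphi\,\norm{\Gv}_6\le C(g+W).
\end{equation}
For $\zeta\in H^1$ we have $\langle\partial_t\varphi,\zeta\rangle=\langle\partial_t\varphi,P_n\zeta\rangle$. Hence \eqref{wb} and (P3) give
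\begin{equation}\label{time}
\norm{\partial_t\varphi}_{(H^1)^*}\le C\bigl(g+W+\norm{\dv(\varphi\bv)}_{6/5}\bigr).
\end{equation}
As $g$ and $W$ are bounded in $L^2(0,T)$, the estimates \eqref{nutrient} and \eqref{energy}--\eqref{time} show that the Galerkin solutions satisfy \eqref{est1} uniformly in $n$.

\subsection{Passing to the limit}\label{sec:pass}
We restore the index $n$. Along a subsequence, $(\varphi_n,\mu_n,\sigma_n,\bv_n,p_n)$ converges weakly-$*$ in the spaces of \eqref{est1} to some $(\varphi,\mu,\sigma,\bv,p)$. By (P4) we may assume that
\[
\varphi_n\to\varphi\quad\text{strongly in }C^0([0,T];L^2)\cap L^2(H^1)\text{ and a.\,e.\ in }Q.
\]
In particular, $\varphi(0)=\varphi_0$. The nonlinear terms are of three kinds.
\begin{enumerate}[(i)]
\item If $k$ is bounded and continuous and $f_n\rightharpoonup f$ in $L^2(Q)$, then $k(\varphi_n)f_n\rightharpoonup k(\varphi)f$ in $L^2(Q)$, by dominated convergence. This covers the terms with $m$, $\eta$, $\lambda$ and $h$, and both sources. It also gives $\dv\bv=\Gv(\varphi,\sigma)$.
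\item Each of $w_n\nabla\varphi_n$, $\nabla\varphi_n\cdot\bv_n$ and $\varphi_n\Gv(\varphi_n,\sigma_n)$ is the product of a strongly and a weakly convergent sequence in $L^2(Q)$. So it converges weakly in $L^1(Q)$ to the product of the limits. In particular, $\dv(\varphi_n\bv_n)\rightharpoonup\dv(\varphi\bv)$ in $L^1(Q)$.
\item The sequence $\psi'(\varphi_n)$ is bounded in $L^{6/5}(Q)$ and converges a.\,e., hence weakly, to $\psi'(\varphi)$.
\end{enumerate}
We multiply \eqref{weak} by a function in $C_0^\infty(0,T)$, integrate in time and let $n\to\infty$. This is allowed for the bounded test functions $\zeta\in\bigcup_kV_k$ and $\bPhi\in C^1(\bar\Omega)^d$, which are dense in $H^1$ and $\bH^1$. For a.\,e.\ $t$, the limits in (ii) and (iii) belong to $L^{6/5}\subset(H^1)^*$. Using a countable dense set of test functions, we obtain \eqref{weak} for a.\,e.\ $t$ and all $\zeta\in H^1$, $\bPhi\in\bH^1$. The estimate \eqref{est1} follows by weak lower semicontinuity.

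\subsection{Further results on regularity}
Suppose that $g\in L^4(0,T)$. By \eqref{nutrient}, \eqref{higher}, \eqref{force} and \eqref{vel}, the Galerkin solutions satisfy
\begin{gather*}
\norm\sigma_{H^1}+\norm\mu\le C\bigl(g+W^{\frac12}\bigr),\qquad\norm\bv_{\bH^1}\le C\bigl(g+W^{\frac34}\bigr),\\
\norm{\dv(\varphi\bv)}\le\norm{\nabla\varphi}_3\norm\bv_6+\norm\varphi_3\norm{\Gv}_6\le CW^{\frac14}\bigl(g+W^{\frac34}\bigr)\le C\bigl(g^{\frac43}+W\bigr).
\end{gather*}
The right hand sides are bounded in $L^4(0,T)$, $L^{8/3}(0,T)$ and $L^2(0,T)$, respectively. Weak lower semicontinuity gives \eqref{est2}, and Theorem \ref{main} is proved. \qed

\section{The singular limits}\label{sec:lim}
We first note that the estimates do not depend on how a solution was obtained.
\begin{lemma}\label{all}
Every weak solution satisfies the estimates of Section \ref{sec:apriori}.
\end{lemma}
\begin{proof}
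By \eqref{wc} and $\varphi\in L^2(H^3)$, we have $\partial_\bn\varphi=0$ and $w=\epsilon^{-1}\psi'(\varphi)-\epsilon\Delta\varphi$, which replaces \eqref{wn}. Also $\varphi\in L^4(H^2)$, since $\norm{\Delta\varphi}^2=-(\nabla\varphi,\nabla\Delta\varphi)$. All test functions of Section \ref{sec:apriori} except $\partial_t\varphi$ are admissible, so only the identity $\frac{\mathrm d}{\mathrm dt}E=\langle\partial_t\varphi,w\rangle$ needs proof.

Put $\varphi_k\coloneqq P_k\varphi\in H^1(0,T;V_k)$ and $w_k\coloneqq\epsilon^{-1}P_k\psi'(\varphi_k)-\epsilon P_k\Delta\varphi$. As $\Delta\varphi_k=P_k\Delta\varphi$, we have
\[
E(\varphi_k(t))-E(\varphi_k(0))=\int_0^t\langle\partial_t\varphi,w_k\rangle\dd s.
\]
By (P2) and (P3), $\varphi_k$ is bounded in $L^\infty(H^1)\cap L^4(H^2)$. So $w_k$ is bounded in $L^2(H^1)$ by \eqref{psiH1}. For every $t$ we have $\varphi(t)\in H^1$, by weak continuity, and hence $\varphi_k(t)\to\varphi(t)$ in $H^1$. By \eqref{growth}, $E(\varphi_k(t))\to E(\varphi(t))$ and $\psi'(\varphi_k(t))\to\psi'(\varphi(t))$ in $L^{6/5}$. Thus $w_k\rightharpoonup w$ in $L^2(H^1)$, and we can let $k\to\infty$ in the identity.
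\end{proof}

\subsection{Large boundary permeability}
The constant $K$ enters Section \ref{sec:apriori} only through \eqref{nutrient}. Let $K\ge1$, and let $\hat\sigma$ be an extension of $\sigma_\infty$ with $\norm{\hat\sigma}_{H^1}\le Cg$, where now $g\coloneqq1+\norm{\sigma_\infty}_{H^{1/2}(\partial\Omega)}$. Testing \eqref{wd} with $y\coloneqq\sigma-\hat\sigma$ and using $h\ge0$ gives
\[
c\norm y_{H^1}^2\le\norm{\nabla y}^2+K\norm y_{L^2(\partial\Omega)}^2\le-(\nabla\hat\sigma,\nabla y)-(h(\varphi)\hat\sigma,y)\le Cg\norm y_{H^1}.
\]
Hence \eqref{nutrient} and \eqref{est1} hold uniformly in $K$, and $\norm{\sigma-\sigma_\infty}_{L^2(\Sigma)}\le CK^{-1/2}$. We pass to the limit as in Section \ref{sec:pass}, taking $\zeta\in H_0^1$ in \eqref{wd}. This proves Theorem \ref{thmK}. \qed

\subsection{Vanishing viscosities}
The lower bound $\eta_0$ enters Section \ref{sec:apriori} only through \eqref{vel} and its consequence \eqref{conv}. All other estimates there are uniform in $n$. In particular, $\bv_n$, $\dv\bv_n$ and $p_n$ are bounded in $L^2(Q)$. In place of \eqref{conv} we use
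\[
\norm{\dv(\varphi\bv)}_{6/5}\le\norm{\nabla\varphi}_3\norm\bv+Cg\le C\bigl(W^{\frac14}\norm\bv+g\bigr),
\]
which is bounded in $L^{8/5}(0,T)$. By \eqref{time}, $\partial_t\varphi_n$ is bounded in $L^{8/5}((H^1)^*)$. Moreover, \eqref{energy} gives
\[
\norm{\eta_n(\varphi_n)\bD\bv_n}_{L^2(Q)}^2+\norm{\lambda_n(\varphi_n)\dv\bv_n}_{L^2(Q)}^2\le C\sup_{\R}(\eta_n+\lambda_n)\to0.
\]
The asserted convergences follow from weak compactness and (P4). Apart from the viscous terms, Section \ref{sec:pass} uses only the weak convergence of $\bv_n$ and $\dv\bv_n$ in $L^2(Q)$. Hence the limit satisfies \eqref{wb}--\eqref{wd}, the initial condition, $\dv\bv=\Gv$, and
\[
-(p,\dv\bPhi)=(w\nabla\varphi-\nu\bv,\bPhi)\qquad\forall\bPhi\in C^1(\bar\Omega)^d
\]
for a.\,e.\ $t$. Since $w\in L^2(L^6)$ and $\nabla\varphi\in L^8(\mathbf L^3)$, the field $w\nabla\varphi-\nu\bv$ belongs to $L^{8/5}(\mathbf L^2)$. The last identity says that its extension by zero to $\R^d$ is the gradient of the extension of $p$ by zero. Therefore $p\in L^{8/5}(H_0^1)$ and Darcy's law holds, which proves Theorem \ref{thmD}. \qed

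\end{document}
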